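\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{secondthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fu{\mathfrak{u}}
\def\fH{\mathfrak{H}}
\def\faq{\fa_{\rm q}}
\def\faqc{\fa_{{\rm q}\C}}
\def\cM{\mathcal{M}}
\def\cC{\mathcal{C}}
\def\WKH{W_{K\cap H}}
\def\pr{{\rm pr}}
\def\prq{{\rm pr}_{\rm q}}
\def\conv{{\rm conv}}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}
\def\diag{{\rm diag}}
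\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\inp#1#2{\langle #1,#2\rangle}

\begin{document}
\title{Convexity theorems for complex Cartan subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Kostant's linear convexity theorem to complex reflection groups. In a complex polar representation, the projection of a compact orbit through a Cartan subspace has the same convex hull as the corresponding orbit of the Weyl group. This covers all of Vinberg's graded Lie algebras, and in particular commuting pairs in the tangent space of a Riemannian symmetric space. For a semisimple symmetric space $G/H$ we prove the analogous result for pairs, in which a polyhedral cone is added, and we show that it fails for triples.
\end{abstract}

\section{Introduction}

The subject of this paper is an extension of the linear convexity theorem of Kostant \cite{Ko} from real to complex Cartan subspaces. Kostant's theorems, and their generalizations to semisimple symmetric spaces in \cite{Ba} and \cite{BB}, concern involutions and real reflection groups. The present extension allows automorphisms of any finite order, whose Weyl groups are complex reflection groups. Its natural setting is that of the polar representations of Dadok and Kac \cite{DK}.

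Let $U$ be a compact connected Lie group, with Lie algebra $\fu$ and complexification $U_\C.$ Let $V$ be a finite dimensional unitary $U$-module, whose inner product we take to be linear in the first variable. The set of {\em minimal vectors} is
\[
\cM:=\{v\in V:\ \inp{Sv}{v}=0\ \text{ for all } S\in\fu\}.
\]
To a vector $x_0\in\cM$ we attach the complex linear subspace
\begin{equation}\label{e: c}
\fc:=\{x\in V:\ \fu_\C\, x\subseteq\fu_\C\, x_0\}.
\end{equation}

\begin{defi}
The module $V$ is {\em polar} if $x_0\in\cM$ can be chosen such that $\dim_\C\fc$ equals the Krull dimension of $\C[V]^U.$ In that case $\fc$ is called a {\em Cartan subspace}, and
$W:=N_{U_\C}(\fc)/Z_{U_\C}(\fc)$ its {\em Weyl group}.
\end{defi}

By \cite{DK}, the group $W$ is finite and generated by complex reflections. We write $\pr:V\to\fc$ for the orthogonal projection. Convex hulls are taken in the real vector space underlying $\fc.$

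\begin{mainthm}[Theorem \ref{t: main}]
Let $V$ be polar, with Cartan subspace $\fc$ and Weyl group $W.$ Then for every $Z\in\fc,$
\[
\conv\,\pr(U\cdot Z)=\conv(W\cdot Z).
\]
\end{mainthm}

An equivalent statement is that the natural map $\fc/W\to V/U$ preserves distances. Another is that every $W$-invariant convex function on $\fc$ extends to a $U$-invariant convex function on $V.$ There are two principal classes of examples.

First, let $\fg=\fk\oplus\fp$ be a Cartan decomposition of a real reductive Lie algebra, $K$ the associated compact connected group, and $\fa\subseteq\fp$ a maximal abelian subspace. The $K$-module $\fp_\C$ is polar, with Cartan subspace $\fa_\C$ and the usual Weyl group. For $Z\in\fa$ the Main Theorem gives the inclusion $\pr(\Ad(K)Z)\subseteq\conv(W\cdot Z)$ of Kostant. For $Z=X_1+iX_2$ it says that for each $k\in K$ there is a {\em single} probability measure $(p_w)$ on $W$ with
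\[
\pr(\Ad(k)X_1)=\sum_w p_w\,wX_1\qquad\text{and}\qquad \pr(\Ad(k)X_2)=\sum_w p_w\,wX_2 .
\]
Kostant's theorem provides a separate measure for each of these equations.

Secondly, let $\bigoplus_{j\in\mathbb{Z}/m}\mathfrak{l}_j$ be the grading of a complex semisimple Lie algebra by an automorphism of order $m.$ By the work of Vinberg \cite{Vi}, the space $V=\mathfrak{l}_1$ is a polar module for a compact form $U$ of the connected group with Lie algebra $\mathfrak{l}_0.$ Examples are $\C^3\otimes\C^3\otimes\C^3$ under ${\rm SU}(3)^3$ and $\Lambda^3\C^9$ under ${\rm SU}(9),$ whose Weyl groups are the Shephard--Todd groups $G_{25}$ and $G_{32}.$ For $m\geq3$ a non-zero Cartan subspace has no $W$-stable real form, so that only a complex statement is possible.

\begin{remark}
The set $\pr(U\cdot Z)$ need not itself be convex. Let $U$ be the diagonal torus of ${\rm SU}(m),$ acting on $\C^m,$ with $m\geq3.$ Then $\fc=\C(1,\dots,1)$ and $W$ is cyclic of order $m.$ The image is bounded by a hypocycloid with $m$ cusps, and its convex hull is a regular $m$-gon.
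\end{remark}

Our second result concerns semisimple symmetric spaces, for which we use the notation of \cite{BB}. Let $G$ be a connected semisimple Lie group with finite center, $\sigma$ an involution of $G,$ and $H$ the identity component of $G^\sigma.$ Let $\theta$ be a Cartan involution commuting with $\sigma,$ put $K=G^\theta,$ and write $\fg=\fk\oplus\fp=\fh\oplus\fq$ for the eigenspace decompositions. Let $\faq$ be maximal abelian in $\fp\cap\fq,$ and let $\prq:\fg_\C\to\faqc$ be the projection which is orthogonal for the Killing form $B.$

Let $\Sigma$ be the root system of $\faq$ in $\fg,$ and $H_\alpha\in\faq$ the coroot of $\alpha\in\Sigma.$ We denote by $\Sigma_\pm$ the set of $\alpha\in\Sigma$ for which $\pm1$ is an eigenvalue of $\sigma\theta$ on $\fg_\alpha.$ The group $\WKH=N_{K\cap H}(\faq)/Z_{K\cap H}(\faq)$ is the Weyl group of $\Sigma_+,$ and it preserves $\Sigma_-.$

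\begin{defi}
For $Z\in\faqc$ we define the polyhedral cone
\[
\Gamma(Z):=\sum_{w\in\WKH}\ \sum_{\alpha\in\Sigma_-}\R_{\geq0}\ \alpha(wZ)\,H_\alpha\ \subseteq\ \faqc .
\]
\end{defi}

\begin{secondthm}[Theorem \ref{t: symmetric}]
For every $Z\in\faqc,$ the closed convex hull of $\prq(\Ad(H)Z)$ equals
$\conv(\WKH\cdot Z)+\Gamma(Z).$
\end{secondthm}

This is a statement about pairs of elements of $\faq.$ Its content lies in the Riemannian and the non-compactly causal factors of $G/H;$ for the other factors $\Gamma(Z)$ is a real linear subspace which absorbs the polytope. The corresponding statement for triples is false.

The proof of the Main Theorem runs as follows. As in \cite{He}, \cite{Ba} and \cite{BB}, we test the projection by linear forms, and study the functions $u\mapsto\re\inp{uZ}{Y}$ on $U,$ for $Y\in\fc.$ In those papers every critical value is attained at an element of the Weyl group. This is no longer true here, as the arcs of the hypocycloid show. We prove instead that every critical value is an {\em average} of the values on $W.$

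In Section \ref{s: structure} we show that for $S\in\fu$ the operator $\pr\circ S^2$ on $\fc$ comes from the generator of a symmetric random walk on $W.$ Section \ref{s: ode} treats second order equations whose coefficients are such generators. In Section \ref{s: critical} we observe that at a critical point $u$ the whole segment from $Y$ to $i\,uZ$ consists of minimal vectors. Its radial part solves an equation of the kind just mentioned, and the critical value is the conserved Wronskian of this solution. The Main Theorem and its consequences, including a converse and an application to Iwasawa projections, follow in Section \ref{s: main}.

Section \ref{s: symmetric} deals with $G/H.$ There the positivity used in Section \ref{s: ode} is lost, and a second argument is needed. Appendix \ref{a: lifting} contains the proof of a lifting lemma. In Appendix \ref{a: example} we give the counterexample for triples. We also show there that the non-linear theorem of \cite{Ba} and \cite{BB} has no direct analogue for pairs. For this reason our result for $G/H$ is a linear one.

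We now turn to earlier work. For normal matrices under unitary conjugation, the Main Theorem is the inequality of Hoffman and Wielandt \cite{HW}. Their proof uses Birkhoff's theorem to place the operator $\pr\circ u|_\fc$ in the convex hull of $W.$ It adapts to other matrix spaces whose Weyl group is a full monomial group. For general $W$ this convex hull is much more complicated, see \cite{DS}, and we do not know whether it always contains $\pr\circ u|_\fc.$ To our knowledge, the Main Theorem is new for the complex Cartan subalgebras of types $D,E,F,$ and for the exceptional gradings of rank at least two. Tam and Cheung \cite{TC} proved that for a complex simple Lie algebra the set $\pr(U\cdot Z)$ is convex only if $Z$ is a scalar multiple of a real element. Thus the symplectic convexity theorems of \cite{At}, \cite{GS} and \cite{Du}, which produce convex images, do not apply directly.

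For real $Z$ and causal spaces, Theorem \ref{t: symmetric} is the linear convexity theorem of Paneitz \cite{Pa} and \'Olafsson, see \cite[Sect.\ 4.3]{HO}. We use that theorem in our proof. The complex convexity theorem of \cite{GK} and the planar convexity theorem of \cite{LT} are of a different nature, since both concern the orbit of a single real element. Paths of normal matrices were used for spectral variation by Bhatia \cite{Bh}. In his recent work on the Marcus--de Oliveira conjecture, Huang \cite{Hu} derives commuting Hermitian pencils from a stationarity condition. He then reflects in their eigenlines, at spectral data where the gradient of the extremal value is unique. The proof of Proposition \ref{p: causal} is an adaptation of this idea.

\section{Some structure theory for polar representations}\label{s: structure}

Throughout this section $V$ is polar, and $x_0$ and $\fc$ are as in (\ref{e: c}). The stabilizer of $x$ in $U$ is denoted by $U_x,$ and its Lie algebra by $\fu_x.$

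\subsection{Known results}

We will use the following three facts.
\begin{enumerate}[(F1)]
\item (Kempf and Ness \cite{KN}.) The $U_\C$-orbit of a minimal vector is closed, and meets $\cM$ in one $U$-orbit. Hence two minimal vectors are $U$-conjugate if and only if all elements of $\C[V]^U$ agree on them.
\item (Dadok and Kac \cite[Sect.\ 2]{DK}.) The group $W$ is finite, and restriction defines an isomorphism $\C[V]^U\to\C[\fc]^W.$
\item (Luna's slice theorem \cite{Lu}, see also \cite[Sect.\ 1]{DK}.) If $x\in\cM$ and $N=(\fu_\C x)^\perp,$ then $\C[N]^{U_x}$ and $\C[V]^U$ have the same Krull dimension.
\end{enumerate}

If $x\in\fc,$ then $\fu x\subseteq\fu_\C x_0$ is perpendicular to $x_0,$ and therefore $x$ is perpendicular to $\fu_\C x_0.$ It follows that
\begin{equation}\label{e: perp}
\inp{Sx}{y}=0,\qquad (S\in\fu,\ x,y\in\fc).
\end{equation}
In particular, $\fc\subseteq\cM.$ Applying (\ref{e: perp}) to the element $[S,T]$ we find
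\begin{equation}\label{e: symmetry}
\inp{Sx}{Ty}=\inp{Tx}{Sy},\qquad (S,T\in\fu,\ x,y\in\fc).
\end{equation}

\subsection{Roots and reflections}

Root spaces of polar representations were introduced in \cite{DK}, and for graded Lie algebras the relation between roots and reflections is studied in \cite{AS}. We include proofs, because we need these results in a precise metric form.

Put $E:=\fu x_0.$ By (\ref{e: symmetry}) the inner product is real valued on $E.$ Hence $\fu_\C x_0=E\oplus iE$ is the complexification of the Euclidean space $E.$

\begin{lemma}\label{l: roots}
There exist a finite set $\Delta$ of non-zero complex linear forms on $\fc$ and an orthogonal decomposition $E=\bigoplus_{\alpha\in\Delta}E_\alpha$ into non-zero subspaces, such that
\begin{equation}\label{e: roots}
Sx=\sum_{\alpha\in\Delta}\alpha(x)\,(Sx_0)_\alpha,\qquad (S\in\fu,\ x\in\fc).
\end{equation}
Here $(Sx_0)_\alpha$ denotes the component of $Sx_0$ in $E_\alpha.$
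\end{lemma}

\begin{proof}
Let $x\in\fc.$ If $Sx_0=0,$ then $Sx$ is perpendicular to $E$ by (\ref{e: symmetry}). Since $Sx$ belongs to $E\oplus iE,$ it vanishes. Thus there is a unique complex linear endomorphism $A_x$ of $E\oplus iE$ with $A_x(Sx_0)=Sx$ for all $S\in\fu.$ It depends linearly on $x,$ and $A_{x_0}=I.$

We use matrices with respect to an orthonormal basis of $E.$ Identity (\ref{e: symmetry}) says that $A_y^*A_x$ is a symmetric matrix for all $x,y\in\fc.$ Taking $y=x_0$ we see that $A_x$ is symmetric. Transposition now gives $A_y^*A_x=A_xA_y^*.$ In particular $A_y$ is normal, hence a polynomial in $A_y^*,$ and so it commutes with $A_x$ as well. Since $A_x^*=\overline{A_x},$ the real and imaginary parts of the matrices $A_x$ form a commuting family of real symmetric matrices. Let the $E_\alpha$ be their joint eigenspaces in $E,$ and let $\alpha(x)$ be the eigenvalue of $A_x$ on $E_\alpha.$ Then $\alpha(x_0)=1,$ and (\ref{e: roots}) holds.
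\end{proof}

We call $x\in\fc$ {\em regular} if $\alpha(x)\neq0$ for all $\alpha\in\Delta.$ For such $x,$ formula (\ref{e: roots}) shows that $\fu_\C x=\fu_\C x_0=\fu_\C\fc,$ and that $\fu_x$ annihilates $\fc.$

\begin{lemma}\label{l: conjugacy}{\ }
\begin{enumerate}[\rm (a)]
\item $\cM=U\cdot\fc,$ and $U\cdot x\cap\fc=W\cdot x$ for all $x\in\fc.$
\item Every element of $W$ is induced by an element of $N_U(\fc).$ In particular, $W$ acts unitarily.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), the values of the invariants at a given vector of $V$ are attained on exactly one $W$-orbit in $\fc.$ Now (a) follows from (F1).

For (b), let $w\in W$ and fix a regular $x\in\fc$ with trivial stabilizer in $W.$ By (a) we have $wx=ux$ for some $u\in U.$ The group $N_{U_\C}(\fc)$ preserves $\fu_\C\fc=\fu_\C x.$ Hence $u(\fu_\C x)=\fu_\C(wx)=\fu_\C x.$ In view of (\ref{e: c}) this implies that $u$ normalizes $\fc.$ The element of $W$ induced by $u$ agrees with $w$ at $x,$ and therefore equals $w.$
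\end{proof}

For $\alpha\in\Delta$ we denote by $W_\alpha$ the group of $w\in W$ that fix $\ker\alpha$ pointwise.

\begin{lemma}\label{l: reflections}
The group $W_\alpha$ is non-trivial for every $\alpha\in\Delta.$
\end{lemma}

\begin{proof}
For $f\in\C[V]^U$ define $\nabla f(x)\in V$ by $df(x)=\inp{\,\cdot\,}{\nabla f(x)}.$ This vector is fixed by $U_x$ and perpendicular to $\fu_\C x.$ We first show that
\begin{equation}\label{e: gradient}
\nabla f(x)\in\fc,\qquad (x\in\fc).
\end{equation}
By continuity we may assume that $x$ is regular. Let $N=(\fu_\C x)^\perp,$ and let $N'$ be the subspace of $N$ annihilated by $\fu_x.$ It contains both $\fc$ and $\nabla f(x).$ The group $U_x$ acts on $N'$ through a finite group, and the restriction map $\C[N]^{U_x}\to\C[N']^{U_x}$ is onto. By (F3) it follows that $\dim N'\leq\dim\fc.$ Hence $N'=\fc,$ which proves (\ref{e: gradient}).

Suppose that $W_\alpha$ is trivial. Then some $y\in\ker\alpha$ has trivial stabilizer in $W.$ At such a point every linear form on $\fc$ is the differential of a $W$-invariant polynomial. By (F2) and (\ref{e: gradient}), there exists $f\in\C[V]^U$ with $\nabla f(y)=x_0.$ Thus $\fu_y$ annihilates $x_0.$ On the other hand, choose $S\in\fu$ such that $Sx_0$ is a non-zero element of $E_\alpha.$ Then $Sy=0$ by (\ref{e: roots}), a contradiction.
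\end{proof}

\begin{corollary}\label{c: generator}
There exist continuous functions $c_w:\fu\to\R_{\geq0},$ for $w\in W,$ such that $c_w=c_{w^{-1}}$ and
\[
-\pr(S^2x)=\sum_{w\in W}c_w(S)\,(x-wx),\qquad (S\in\fu,\ x\in\fc).
\]
\end{corollary}

\begin{proof}
Let $\pi_\alpha$ be the orthogonal projection of $\fc$ onto the line $(\ker\alpha)^\perp.$ For $x,y\in\fc$ we obtain from (\ref{e: roots}) that
\[
-\inp{S^2x}{y}=\inp{Sx}{Sy}=\sum_{\alpha\in\Delta}\|(Sx_0)_\alpha\|^2\,\|\alpha\|^2\,\inp{\pi_\alpha x}{y}.
\]
By Lemmas \ref{l: conjugacy} and \ref{l: reflections}, the group $W_\alpha$ acts on $(\ker\alpha)^\perp$ by a non-trivial character. Therefore $\pi_\alpha=|W_\alpha|^{-1}\sum_{w\in W_\alpha}(1-w),$ and the result follows.
\end{proof}

\subsection{Curves of minimal vectors}

The next lemma is an analogue of Rellich's theorem on analytic families of Hermitian matrices. It is proved in Appendix \ref{a: lifting}.

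\begin{lemma}\label{l: lifting}
Let $v:\R\to V$ be a real analytic curve with values in $\cM.$ Then there exist a real analytic curve $\gamma:[0,1]\to\fc$ and a partition of $[0,1]$ into finitely many closed intervals, on each of which
\[
v(t)=u(t)\gamma(t)
\]
for a real analytic curve $u$ in $U.$
\end{lemma}

\section{An auxiliary result on second order equations}\label{s: ode}

In this section $W$ may be any finite group of unitary transformations of a finite dimensional Hermitian space $\fc.$ Let $c_w:[0,1]\to\R_{\geq0}$ be bounded piecewise continuous functions with $c_w=c_{w^{-1}}.$ We consider the equation
\begin{equation}\label{e: ode}
\ddot\gamma(t)=L(t)\gamma(t),\qquad L(t):=\sum_{w\in W}c_w(t)(1-w)\in\R[W].
\end{equation}
Solutions are understood to be $C^1$ and piecewise $C^2.$ We first solve the equation in the group algebra, on which $L(t)$ acts by left multiplication.

\begin{lemma}\label{l: positive solution}
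There exists a solution $q:[0,1]\to\R[W]$ of $\ddot q=Lq$ with $q(0)=0$ and $q(1)=1,$ such that
\[
\dot q(0)=\sum_{w\in W}p_w\,w,\qquad\text{with}\quad p_w\geq0,\quad\sum_wp_w=1.
\]
\end{lemma}

\begin{proof}
Equip $\R[W]$ with the inner product for which $W$ is an orthonormal basis. Then $L(t)$ is symmetric, and for $q=\sum_s q_s\,s$ we have
\[
\inp{Lq}{q}=\frac12\sum_{w,s\in W}c_w\,(q_s-q_{ws})^2 .
\]
On the affine space of $H^1$-curves with $q(0)=0$ and $q(1)=1,$ the energy
\[
\int_0^1\big(\|\dot q\|^2+\inp{Lq}{q}\big)\,dt
\]
is continuous, coercive and strictly convex. It has a unique minimizer $q,$ which solves $\ddot q=Lq.$ Replacing each coefficient $q_s$ by $|q_s|$ preserves the boundary conditions and does not increase the energy. By uniqueness, $q_s\geq0$ for all $s,$ and hence $p_s:=\dot q_s(0)\geq0.$

The sum of the coefficients of $Lq$ is zero. Thus $\sum_sq_s(t)$ has vanishing second derivative, and equals $t.$ It follows that $\sum_sp_s=1.$
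\end{proof}

\begin{prop}\label{p: wronskian}
With $p_w$ as in Lemma \ref{l: positive solution}, every solution $\gamma:[0,1]\to\fc$ of {\rm(\ref{e: ode})} satisfies
\[
\im\inp{\dot\gamma(0)}{\gamma(0)}=\sum_{w\in W}p_w\,\im\inp{w\gamma(1)}{\gamma(0)}.
\]
\end{prop}

\begin{proof}
The curve $\delta(t):=\gamma(t)-q(t)\gamma(1)$ is a solution of (\ref{e: ode}) with $\delta(1)=0.$ Since $L(t)$ acts on $\fc$ as a Hermitian operator,
\[
\frac{d}{dt}\,\im\inp{\dot\delta}{\delta}=\im\inp{L\delta}{\delta}+\im\inp{\dot\delta}{\dot\delta}=0 .
\]
Hence $\im\inp{\dot\delta(0)}{\delta(0)}=0.$ Now substitute $\delta(0)=\gamma(0)$ and $\dot\delta(0)=\dot\gamma(0)-\sum_wp_w\,w\gamma(1).$
\end{proof}

\section{Critical points of components of the projection}\label{s: critical}

We return to the polar module $V.$ Fix $Y,Z\in\fc$ and define $F:U\to\R$ by
\[
F(u):=\re\inp{uZ}{Y}=\re\inp{\pr(uZ)}{Y}.
\]

\begin{lemma}\label{l: segment}
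An element $u_0\in U$ is a critical point of $F$ if and only if
\begin{equation}\label{e: segment}
v(t):=(1-t)\,Y+t\,i\,u_0Z
\end{equation}
is a minimal vector for all $t\in\R.$
\end{lemma}

\begin{proof}
Put $X=u_0Z.$ The point $u_0$ is critical if and only if $\re\inp{SX}{Y}=0$ for all $S\in\fu.$ Both $X$ and $Y$ are minimal and $S$ is skew-Hermitian, so that
\[
\inp{Sv(t)}{v(t)}=i\,t(1-t)\big(\inp{SX}{Y}-\inp{SY}{X}\big)=2i\,t(1-t)\,\re\inp{SX}{Y}.
\]
The result follows.
\end{proof}

\begin{prop}\label{p: critical values}
Every critical value of $F$ is a convex combination of the numbers $\re\inp{wZ}{Y},$ for $w\in W.$
\end{prop}

\begin{proof}
Let $u_0$ be a critical point. By Lemma \ref{l: segment} we may apply Lemma \ref{l: lifting} to the curve (\ref{e: segment}), and write $v=u\gamma.$ By Lemma \ref{l: conjugacy} we may arrange that $\gamma(0)=Y,$ and then $\gamma(1)=i\,w_0Z$ for some $w_0\in W.$

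Put $S(t):=u(t)^{-1}\dot u(t)\in\fu.$ On each interval of the partition,
\begin{equation}\label{e: first derivative}
u^{-1}\dot v=\dot\gamma+S\gamma
\end{equation}
and
\[
0=u^{-1}\ddot v=\ddot\gamma+2S\dot\gamma+\dot S\gamma+S^2\gamma .
\]
We project the last identity onto $\fc.$ By (\ref{e: perp}) the two middle terms disappear, and Corollary \ref{c: generator} gives
\[
\ddot\gamma=-\pr(S^2\gamma)=\sum_{w\in W}c_w(S)\,(\gamma-w\gamma).
\]
Thus $\gamma$ solves an equation of the form (\ref{e: ode}). From (\ref{e: first derivative}) and (\ref{e: perp}) we also see that $\inp{\dot v}{v}=\inp{\dot\gamma}{\gamma}.$ Using Proposition \ref{p: wronskian} we conclude that
\begin{align*}
F(u_0)&=\im\inp{i\,u_0Z-Y}{Y}=\im\inp{\dot v(0)}{v(0)}=\im\inp{\dot\gamma(0)}{\gamma(0)}\\
&=\sum_{w\in W}p_w\,\im\inp{i\,ww_0Z}{Y}=\sum_{w\in W}p_w\,\re\inp{ww_0Z}{Y}.\qedhere
\end{align*}
\end{proof}

\section{Proof of the main theorem}\label{s: main}

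\begin{thm}\label{t: main}
Let $V$ be polar, with Cartan subspace $\fc$ and Weyl group $W.$ Then for every $Z\in\fc,$
\[
\conv\,\pr(U\cdot Z)=\conv(W\cdot Z).
\]
\end{thm}

\begin{proof}
By Lemma \ref{l: conjugacy} we have $W\cdot Z\subseteq\pr(U\cdot Z).$ Let $Y\in\fc.$ The maximum of $F$ on the compact group $U$ is a critical value. Hence Proposition \ref{p: critical values} gives
\begin{equation}\label{e: support}
\max_{u\in U}\,\re\inp{uZ}{Y}=\max_{w\in W}\,\re\inp{wZ}{Y}.
\end{equation}
Every real linear form on $\fc$ equals $\re\inp{\,\cdot\,}{Y}$ for some $Y\in\fc.$ The two compact convex sets in the theorem therefore have the same support function.
\end{proof}

\begin{corollary}\label{c: distance}{\ }
\begin{enumerate}[\rm (a)]
\item For all $Y,Z\in\fc$ we have $\ \min_{u\in U}\|uZ-Y\|=\min_{w\in W}\|wZ-Y\|.$
\item Every $W$-invariant convex function $\varphi:\fc\to\R$ is the restriction of a $U$-invariant convex function on $V.$
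\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (a) follows from (\ref{e: support}) by expanding the squares. For (b), put $\Phi(v):=\max_{u\in U}\varphi(\pr(uv)).$ This function is convex and $U$-invariant. By Theorem \ref{t: main} it agrees with $\varphi$ on $\fc.$
\end{proof}

Among the subspaces transversal to an orbit, the theorem characterizes Cartan subspaces.

\begin{prop}
Let $V$ be any finite dimensional unitary $U$-module, $\fc$ a complex subspace, and $\pr$ the orthogonal projection onto $\fc.$ Assume that $\fc+\fu_\C x_0=V$ for some $x_0\in\fc,$ and that $\conv\,\pr(U\cdot Z)$ is a polytope for every $Z\in\fc.$ Then $V$ is polar and $\fc$ is a Cartan subspace.
\end{prop}

\begin{proof}
The point $Z$ has maximal norm in its polytope, hence is a vertex. A smooth curve in a polytope has zero velocity at a vertex, so that $\pr(SZ)=0$ for all $S\in\fu.$ It follows that $\fc\subseteq\cM$ and $\fu_\C\fc=\fu_\C x_0=\fc^\perp.$ The space on the right-hand side of (\ref{e: c}) contains $\fc$ and is perpendicular to $\fu_\C x_0,$ so it equals $\fc.$

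Since $U_\C\cdot\fc$ is dense in $V,$ restriction embeds $\C[V]^U$ in $\C[\fc].$ By (F1), which holds for every module, the homogeneous invariants of positive degree have no common zero in $\fc\setminus\{0\}.$ Hence $\C[\fc]$ is finite over $\C[V]^U,$ and the two algebras have the same dimension.
\end{proof}

We end this section with a non-linear consequence in the Riemannian case. Let $G$ be connected semisimple with finite center, $\fa$ maximal abelian in $\fp,$ and $W$ its Weyl group. For a minimal parabolic subgroup $P$ containing $\exp\fa,$ with unipotent radical $N_P,$ the Iwasawa projection $\fH_P:G\to\fa$ is given by $g\in K\exp\fH_P(g)N_P.$ Let $\Gamma_P\subseteq\fa$ be the cone spanned by the $P$-positive coroots.

\begin{corollary}\label{c: Iwasawa}
Let $P_1,P_2$ be two such parabolic subgroups and let $X_1,X_2\in\fa.$ Then for all $k\in K,$
\[
\fH_{P_1}(\exp X_1\,k)+i\,\fH_{P_2}(\exp X_2\,k)\ \in\ \conv\big(W\cdot(X_1+iX_2)\big)+\Gamma_{P_1}+i\,\Gamma_{P_2}.
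\]
\end{corollary}

\begin{proof}
Let $X\in\fp.$ Consider an irreducible finite dimensional representation of $G$ in which $K$ acts unitarily and $\fp$ by Hermitian operators. Let $v$ be a unit vector of $P$-highest $\fa$-weight $\lambda.$ By Jensen's inequality,
\[
\lambda(\fH_P(\exp X))=\log\|\exp X\cdot v\|\geq\inp{Xv}{v}=\lambda(\pr X).
\]
These weights $\lambda$ generate the dual cone of $\Gamma_P,$ so that $\fH_P(\exp X)\in\pr X+\Gamma_P.$ Apply this to $P=P_j$ and $X=\Ad(k)^{-1}X_j,$ and use Theorem \ref{t: main} for $\fp_\C.$
\end{proof}

\section{The convexity theorem for semisimple symmetric spaces}\label{s: symmetric}

We use the notation of the introduction, and write $hX$ for $\Ad(h)X.$ Furthermore, $\fg_\pm$ are the eigenspaces of $\sigma\theta,$ and $\fg_0$ is the centralizer of $\faq$ in $\fg.$ Norms refer to the inner product $-B(\,\cdot\,,\theta\,\cdot\,).$ We recall that $H=(K\cap H)\exp(\fp\cap\fh)$ with $K\cap H$ connected, and that $\Sigma$ is a possibly non-reduced root system \cite{Ro}.

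\begin{thm}\label{t: symmetric}
For every $Z\in\faqc,$ the closed convex hull of $\prq(\Ad(H)Z)$ equals
\[
\Omega:=\conv(\WKH\cdot Z)+\Gamma(Z).
\]
\end{thm}

\subsection{Reduction to the causal case}

Let $\alpha\in\Sigma_-,$ choose a non-zero $T_\alpha\in\fg_\alpha\cap\fg_-,$ and put $T=T_\alpha-\theta T_\alpha\in\fp\cap\fh.$ A computation in $\mathfrak{sl}(2,\R)$ shows that, for a suitable normalization of $T_\alpha,$
\[
\prq(\exp(tT)\,wZ)=wZ+\sinh^2t\ \alpha(wZ)\,H_\alpha,\qquad(w\in\WKH).
\]
So the generators of $\Gamma(Z)$ belong to the recession cone of the closed convex hull, which therefore contains $\Omega.$

For the converse inclusion, write $Z=X_1+iX_2$ with $X_j\in\faq.$ Every real linear form on $\faqc$ is given by $A_1+iA_2\mapsto B(A_1,Y_1)+B(A_2,Y_2),$ with $Y_j\in\faq.$ We put
\[
F(h):=B(hX_1,Y_1)+B(hX_2,Y_2),\qquad c(\alpha,\beta):=\alpha(X_1)\beta(Y_1)+\alpha(X_2)\beta(Y_2).
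\]
The function $F$ depends only on the bilinear form $c$ on $\faq^*,$ that is, on the tensor $X_1\otimes Y_1+X_2\otimes Y_2.$ The linear form is bounded below on the polyhedron $\Omega$ if and only if
\begin{equation}\label{e: dual cone}
c(w\alpha,w'\alpha)\geq0,\qquad(\alpha\in\Sigma_-,\ w,w'\in\WKH).
\end{equation}
It remains to show that (\ref{e: dual cone}) implies
\begin{equation}\label{e: goal}
F(h)\geq\min_{w\in\WKH}F(w),\qquad(h\in H).
\end{equation}

\begin{remark}\label{r: compact part}
For $h\in K\cap H$ the inequality (\ref{e: goal}) holds without any hypothesis. This is Theorem \ref{t: main} for the Cartan decomposition $\fg_+=(\fk\cap\fh)\oplus(\fp\cap\fq).$
\end{remark}

All data split according to the decomposition of $\fg$ into minimal $\sigma$-stable ideals. We may thus assume that $\fg$ has no proper non-zero $\sigma$-stable ideal. If $\Sigma_-$ is empty, then $\fp\cap\fh\subseteq\fg_-$ centralizes $\faq,$ and Remark \ref{r: compact part} gives (\ref{e: goal}). From now on we assume that $\Sigma_-\neq\emptyset.$

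The system $\Sigma$ is irreducible, since the root spaces of a component generate a $\sigma$-stable ideal. We note that
\begin{equation}\label{e: span}
\text{for non-zero $X\in\faq,$ the roots with $\alpha(X)\neq0$ span $\faq^*.$}
\end{equation}
Indeed, their span is non-zero and stable under all root reflections.

\begin{lemma}\label{l: noncausal}
If $\Sigma_+$ spans $\faq^*,$ then {\rm(\ref{e: dual cone})} implies $c=0,$ so that {\rm(\ref{e: goal})} holds.
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_n$ be the spans of the irreducible components of $\Sigma_+.$ They are non-trivial, mutually inequivalent, irreducible $\WKH$-modules with orthogonal sum $\faq^*.$ Let $\alpha\in\Sigma_-.$ Then $\sum_ww\alpha=0,$ so that all numbers in (\ref{e: dual cone}) are zero. Thus $c$ vanishes on the span of $\WKH\cdot\alpha,$ which is the sum of the $D_j$ not perpendicular to $\alpha.$

If $n=1$ we are done. If $n>1$ and $j\neq l,$ then by (\ref{e: span}) there is a root perpendicular to neither $D_j$ nor $D_l.$ It cannot belong to $\Sigma_+,$ so it belongs to $\Sigma_-.$ Hence $c$ vanishes on $D_j\oplus D_l$ for all $j\neq l.$
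\end{proof}

We are left with the case that $\Sigma_+$ vanishes on some non-zero $X_0\in\faq.$ This is the case in which $G/H$ is non-compactly causal.

\begin{lemma}\label{l: causal structure}
After rescaling $X_0,$ the following holds, with $\Sigma_1:=\{\alpha\in\Sigma:\alpha(X_0)=1\}.$
\begin{enumerate}[\rm (a)]
\item $\ad X_0=0$ on $\fg_+$ and $(\ad X_0)^2=I$ on $\fg_-.$
\item $\fg_0\cap\fq=\faq,$ and $\Sigma$ is reduced.
\item Condition {\rm(\ref{e: dual cone})} implies that $c\geq0$ on $\Sigma_1\times\Sigma_1.$
\end{enumerate}
\end{lemma}

\begin{proof}
The element $X_0$ centralizes $\fg_+.$ Since $[\fg_-,\fg_-]\subseteq\fg_+,$ distinct eigenspaces of $(\ad X_0)^2$ in $\fg_-$ commute with each other. Let $\mathfrak{s}$ be such an eigenspace, for a non-zero eigenvalue. Then $\mathfrak{s}+[\mathfrak{s},\mathfrak{s}]$ is a $\sigma$-stable ideal. Hence $\mathfrak{s}=\fg_-,$ and (a) follows. In particular $\fg_0\subseteq\fg_+,$ so that $\fg_0\cap\fq=\fg_0\cap\fp\cap\fq=\faq.$

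Choose a positive system for which $X_0$ is dominant, and let $\mu$ be the highest root. Then $\mu(X_0)=1.$ As roots take integer values on $X_0,$ the form $\mu/2$ is not a root. Thus $\Sigma$ is not of type $BC,$ which proves (b).

If $\alpha\in\Sigma_1$ and $w\in\WKH,$ then $\mu-w\alpha$ is a sum of simple roots. These all vanish on $X_0,$ hence are simple roots of $\Sigma_+.$ By the standard description of the convex hull of a Weyl group orbit, $\alpha\in\conv(\WKH\cdot\mu).$ Now (c) follows from (\ref{e: dual cone}) for the root $\mu.$
\end{proof}

We define the cone $\cC:=\{X\in\faq:\alpha(X)\geq0\text{ for all }\alpha\in\Sigma_1\},$ and denote its interior by $\cC^\circ.$ The next lemma uses that a closed pointed cone in the plane is generated by two vectors.

\begin{lemma}\label{l: quadrant}
If $c\geq0$ on $\Sigma_1\times\Sigma_1,$ then $X_1,X_2,Y_1,Y_2$ may be replaced by elements of $\cC$ without changing $c.$
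\end{lemma}

\begin{proof}
By (\ref{e: span}), the set $\Sigma_1$ spans $\faq^*.$ If $c$ has rank at most one, write $c=X\otimes Y,$ with $X=Y=0$ if $c=0.$ Then either $X,Y$ or $-X,-Y$ belong to $\cC.$

Suppose that $c$ has rank two. Then both families of vectors $(\alpha(X_1),\alpha(X_2))$ and $(\alpha(Y_1),\alpha(Y_2)),$ for $\alpha\in\Sigma_1,$ span $\R^2,$ and they pair non-negatively. The cone generated by the first family therefore contains no line, and is generated by a basis of $\R^2.$ After a linear substitution in $(X_1,X_2),$ and the contragredient one in $(Y_1,Y_2),$ this cone is the positive quadrant. The second family then lies in the dual cone, which is the positive quadrant as well.
\end{proof}

\subsection{The causal case}

We retain the assumptions of Lemma \ref{l: causal structure}. The linear convexity theorem of \cite[Sect.\ 4.3]{HO} states that
\[
\prq(hX)\in\conv(\WKH\cdot X)+\sum_{\alpha\in\Sigma_1}\R_{\geq0}H_\alpha,\qquad(X\in\cC,\ h\in H).
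\]
Consequently,
\begin{equation}\label{e: real theorem}
B(hX,Y)\geq\min_{w\in\WKH}B(wX,Y),\qquad(X,Y\in\cC,\ h\in H).
\end{equation}

\begin{lemma}\label{l: proper}
Let $X,Y\in\cC^\circ.$ There exists $\epsilon>0$ such that for all $k\in K\cap H$ and $T\in\fp\cap\fh,$
\[
B(k\exp T\,X,Y)\geq\min_{w\in\WKH}B(wX,Y)+\epsilon\|T\|^2 .
\]
\end{lemma}

\begin{proof}
The group $K\cap H$ fixes $X_0,$ and $\|[T,X_0]\|=\|T\|$ by Lemma \ref{l: causal structure} (a). Hence
\[
B(k\exp T\,X_0,X_0)=B(\cosh(\ad T)X_0,X_0)\geq B(X_0,X_0)+\tfrac12\|T\|^2 .
\]
Write $X=X'+\delta X_0$ and $Y=Y'+\delta X_0,$ with $X',Y'\in\cC$ and $\delta>0.$ Expand $B(k\exp T\,X,Y)$ into four terms, and apply (\ref{e: real theorem}) to the other three. As $\WKH$ fixes $X_0,$ this gives the result with $\epsilon=\delta^2/2.$
\end{proof}

\begin{prop}\label{p: causal}
If $X_1,X_2,Y_1,Y_2\in\cC,$ then {\rm(\ref{e: goal})} holds.
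\end{prop}

\begin{proof}
For fixed $h,$ both sides of (\ref{e: goal}) depend continuously on the four elements. It therefore suffices to treat a dense set of them. Fix $X_1,X_2\in\cC^\circ.$ For $Y_1,Y_2\in\cC^\circ$ the function $F$ attains its minimum on $H,$ by Lemma \ref{l: proper}. This minimum is a concave function of $(Y_1,Y_2),$ hence differentiable almost everywhere. We assume that $(Y_1,Y_2)$ is a point of differentiability, and that $Y_1$ is regular. Each minimizer $h$ gives a linear function of $(Y_1,Y_2)$ which touches the concave function from above. Hence
\begin{equation}\label{e: unique}
\text{the pair $(\prq(hX_1),\prq(hX_2))$ is the same for all minimizers $h$ of $F.$}
\end{equation}

Let $h$ be a minimizer and put $X_j':=hX_j.$ The vanishing of the derivative of $F$ at $h$ means that $[X_1',Y_1]+[X_2',Y_2]=0.$ It follows that the elements
\[
N_1:=Y_1+tX_2',\qquad N_2:=Y_2-tX_1'
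\]
of $\fq$ commute for every $t\in\R.$ Since $\fg_0\cap\fq=\faq,$ the action map $H\times\faq\to\fq$ is submersive at $(e,Y_1).$ We may thus fix a small $t\neq0$ and an element $g\in H$ such that $g^{-1}N_1$ is a regular element of $\faq.$ Then $g^{-1}N_2$ belongs to $\fg_0\cap\fq=\faq$ as well.

Let $\chi$ be a homomorphism from the root lattice of $\Sigma$ to $\{\pm1\}.$ We use the same symbol for the automorphism of $\fg$ which equals $\chi(\alpha)I$ on $\fg_\alpha$ and $I$ on $\fg_0.$ It commutes with $\sigma,$ hence normalizes $\Ad(H).$ The involution
\[
m:=\Ad(g)\circ\chi\circ\Ad(g)^{-1}
\]
is symmetric for $B$ and fixes $N_1$ and $N_2.$ Therefore
\begin{equation}\label{e: reflection}
t\,(mX_1'-X_1')=mY_2-Y_2,\qquad t\,(mX_2'-X_2')=Y_1-mY_1 .
\end{equation}
There exists $h'\in H$ with $\Ad(h')=m\circ\Ad(h)\circ\chi.$ As $\chi$ is trivial on $\faq,$ we have $h'X_j=mX_j'.$ By (\ref{e: reflection}),
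\[
t\,(F(h')-F(h))=B(mY_2,Y_1)-B(mY_1,Y_2)=0 .
\]
Thus $h'$ is a minimizer too. From (\ref{e: unique}) and (\ref{e: reflection}) we infer that $\prq(mY_1)=Y_1.$

Write $m\circ\chi=\Ad(k\exp T),$ with $k\in K\cap H$ and $T\in\fp\cap\fh.$ Then $B(k\exp T\,Y_1,X_0)=B(Y_1,X_0).$ Lemma \ref{l: proper}, applied to $Y_1$ and $X_0,$ shows that $T=0.$ So $mY_1=kY_1$ has the same norm as its orthogonal projection $Y_1,$ and we obtain $mY_1=Y_1.$

We have shown that $g^{-1}Y_1$ is fixed by every $\chi.$ Since $\Sigma$ is reduced, each root $\alpha$ is part of a basis of the root lattice, so that $\chi(\alpha)=-1$ for some $\chi.$ Hence $g^{-1}Y_1\in\fg_0\cap\fq=\faq.$ It follows that $N_1$ and $N_2$ commute with the regular element $Y_1.$ They therefore belong to $\faq,$ and so do $hX_1$ and $hX_2.$

Finally, write $h=k_1\exp T_1$ with $k_1\in K\cap H$ and $T_1\in\fp\cap\fh.$ The $\fk$-component $\sinh(\ad T_1)X_j$ of $\exp T_1\,X_j$ vanishes. As $\ad T_1$ is symmetric, this implies $[T_1,X_j]=0$ for $j=1,2.$ Thus $F(h)=F(k_1),$ and Remark \ref{r: compact part} completes the proof.
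\end{proof}

\noindent{\em Completion of the proof of Theorem \ref{t: symmetric}.\ } We had reduced the theorem to the assertion that (\ref{e: dual cone}) implies (\ref{e: goal}). If $\Sigma_+$ spans $\faq^*,$ this is Lemma \ref{l: noncausal}. Otherwise it follows from Lemmas \ref{l: causal structure} and \ref{l: quadrant}, combined with Proposition \ref{p: causal}. \qed

\appendix

\section{Proof of Lemma \ref{l: lifting}}\label{a: lifting}

For a complex subspace $\fb\subseteq\fc$ we denote by $U_\fb$ the group of $u\in U$ that fix $\fb$ pointwise.

\begin{lemma}\label{l: relative conjugacy}
If $y,y'\in\fc$ are conjugate under $U_\fb,$ then they are conjugate under $U_\fb\cap N_U(\fc).$
\end{lemma}

\begin{proof}
For each $b\in\fb$ the elements $y+b$ and $y'+b$ are $U$-conjugate, hence $W$-conjugate. Thus $\fb$ is the union of the finitely many affine subspaces $\{b:w(y+b)=y'+b\},$ and one of these equals $\fb.$ The corresponding $w$ fixes $\fb$ and maps $y$ to $y'.$ Now use Lemma \ref{l: conjugacy} (b).
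\end{proof}

\begin{lemma}\label{l: local lifting}
Let $v$ be a real analytic curve, defined near $t=0,$ with values in $U_\fb\cdot\fc.$ Then $v(t)=u(t)\gamma(t)$ near $t=0,$ for real analytic curves $u$ in $U_\fb$ and $\gamma$ in $\fc.$
\end{lemma}

\begin{proof}
We use descending induction on $\dim\fb.$ After subtracting from $v$ its orthogonal projection onto $\fb,$ we may assume that $v(t)\perp\fb.$ If $v=0$ there is nothing to prove. This covers the case $\fb=\fc.$

The set $U_\fb\cdot\fc$ is closed and stable under scalar multiplication. Dividing $v$ by a power of $t$ and applying an element of $U_\fb,$ we may therefore assume that $y:=v(0)$ is a non-zero element of $\fc.$ Then $\fb':=\fb+\C y$ is strictly larger than $\fb.$

The orbit $O:=U_\fb\cdot y$ is a compact analytic submanifold of $V.$ Fix $r>0$ such that the normal vectors of length less than $r$ parametrize a tubular neighborhood of $O.$ On this neighborhood the nearest point of $O$ is unique and depends analytically on the given point. For small $t,$ the point of $O$ nearest to $v(t)$ thus equals $u_1(t)y,$ with $u_1$ an analytic curve in $U_\fb$ through the identity. Replacing $v$ by $u_1^{-1}v,$ we may assume that this nearest point is $y.$

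We claim that $v(t)\in U_{\fb'}\cdot\fc$ for small $t.$ Write $v(t)=ux$ with $u\in U_\fb$ and $x\in\fc.$ The distance from $x$ to $O$ equals $\|v(t)-y\|.$ By compactness, for small $t$ the point $x$ has distance less than $r$ to a point of $O\cap\fc.$ By Lemma \ref{l: relative conjugacy} we may modify $u$ and $x$ so that this point is $y.$ The vector $x-y$ is normal to $O$ at $y,$ by (\ref{e: perp}). Hence $y$ is the point of $O$ nearest to $x,$ and $uy$ is the one nearest to $v(t).$ It follows that $uy=y,$ which proves the claim. The lemma now follows from the induction hypothesis for $\fb'.$
\end{proof}

\noindent{\em Proof of Lemma \ref{l: lifting}.\ } By Lemma \ref{l: local lifting} with $\fb=0,$ there is a finite partition of $[0,1]$ such that $v$ has a decomposition $u_j\gamma_j$ on an open neighborhood of the $j$-th interval. Near the common endpoint of two consecutive intervals we have $\gamma_j(t)\in W\cdot\gamma_{j+1}(t).$ Since $W$ is finite and the curves are analytic, $\gamma_j=w\gamma_{j+1}$ near that point, for a single $w\in W.$ Let $n\in N_U(\fc)$ represent $w,$ and replace $(u_{j+1},\gamma_{j+1})$ by $(u_{j+1}n^{-1},w\gamma_{j+1}).$ Doing this successively, we glue the curves $\gamma_j$ to one analytic curve. \qed

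\section{The case of ${\rm SL}(4,\R)/{\rm SO}(2,2)$}\label{a: example}

Let $G={\rm SL}(4,\R)$ and $J=\diag(1,1,-1,-1).$ Let $\sigma(g)=J\,{}^tg^{-1}J,$ so that $H={\rm SO}(2,2)^\circ.$ We take for $\faq$ the space of traceless diagonal matrices. Then $\WKH=S_2\times S_2.$ Below, $i,j$ range over $\{1,2\}$ and $k,l$ over $\{3,4\}.$ The set $\Sigma_-$ consists of the roots $\pm(e_i-e_k).$

\subsection{Triples}

On diagonal matrices, the operator $R(h)$ which takes $X$ to the diagonal of $hXh^{-1}$ has entries $J_{aa}J_{bb}h_{ab}^2.$ Suppose that Theorem \ref{t: symmetric} held with $\faq^3$ in place of $\faqc\simeq\faq^2.$ Applied to a basis of $\faq,$ it would give
\begin{equation}\label{e: triple}
R(h)\in\conv(S_2\times S_2)+\sum_{i,j,k,l}\R_{\geq0}\,(e_i-e_k)\,{}^t(e_j-e_l),\qquad(h\in H).
\end{equation}
Put $s_a=(-1)^a$ and define a linear form on $4\times4$ matrices by
\[
\ell(R):=\sum_{i,j}(1-s_is_j)R_{ij}+\sum_{k,l}(1-s_ks_l)R_{kl}+\sum_{i,l}s_is_lR_{il}-\sum_{k,j}s_ks_jR_{kj}.
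\]
It is non-negative on $S_2\times S_2.$ On the generators of the cone it takes the values
\[
2-s_i(s_j+s_l)-s_k(s_l-s_j)\geq0 .
\]
This is the inequality of Clauser, Horne, Shimony and Holt \cite{CHSH}.

Let $\rho$ be the rotation of $\R^2$ by $\pi/8,$ so that $\sum_{i,j}s_is_j\big((\rho^n)_{ij}\big)^2=2\cos(n\pi/4).$ The element
\[
h=\begin{pmatrix}I&0\\0&\rho^2\end{pmatrix}
\begin{pmatrix}\cosh t\ I&\sinh t\ I\\ \sinh t\ I&\cosh t\ I\end{pmatrix}
\begin{pmatrix}\rho&0\\0&\rho^{-1}\end{pmatrix}
=\begin{pmatrix}\cosh t\ \rho&\sinh t\ \rho^{-1}\\ \sinh t\ \rho^3&\cosh t\ \rho\end{pmatrix}
\]
belongs to $H,$ and
\[
\ell(R(h))=(4-2\sqrt2)\cosh^2t-2\sqrt2\,\sinh^2t .
\]
This is negative for large $t,$ so (\ref{e: triple}) is false.

\subsection{Pairs of Iwasawa projections}

Let $P$ be the stabilizer of the flag spanned successively by $e_1,e_3,e_2,$ and let $\omega_1,\omega_2,\omega_3$ be the associated fundamental weights. Their values on $\fH_P(g)$ are
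\[
\log\|ge_1\|,\qquad\log\|ge_1\wedge ge_3\|,\qquad\log\|{}^tg^{-1}e_4\| .
\]
By \cite{Ba} and \cite{BB}, the set $\fH_P(\exp X\,H)$ lies in $\conv(\WKH\cdot X)+\Gamma_P,$ for all $X\in\faq.$ We will show that the version for pairs, obtained by replacing $K$ and $W$ by $H$ and $\WKH$ in Corollary \ref{c: Iwasawa}, is false for $P_1=P_2=P.$

Put $f=(3,0,2,2),$ $y=(0,3,0,2)$ and $f'=(2,2,0,3).$ The vectors $f,$ $y+4f$ and $f'$ are mutually $J$-orthogonal, with $J$-squares $1,$ $-11$ and $-1.$ Hence there exists $h\in H$ whose first, third and fourth columns are multiples of these vectors. For $t>0$ put
\[
X_1=\diag(0,t,-t,0),\qquad X_2=\tfrac t2\,\diag(1,-1,1,-1).
\]
Then $(\omega_1+\omega_3)(wX_1)+\omega_2(wX_2)=t$ for all four elements $w\in\WKH.$ Since the $\omega_a$ are non-negative on $\Gamma_P,$ the version for pairs would imply
\[
(\omega_1+\omega_3)\big(\fH_P(\exp X_1\,h)\big)+\omega_2\big(\fH_P(\exp X_2\,h)\big)\geq t .
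\]
However, $f$ has no $e_2$-component, $f'$ has no $e_3$-component, and $f\wedge y$ has no $e_1\wedge e_3$-component. The vectors $\exp X_1\,f,$ $\exp(-X_1)Jf'$ and $\exp X_2\,(f\wedge y)$ therefore stay bounded as $t\to\infty.$ So the left-hand side is bounded above, a contradiction.

\end{document}
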